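\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ptl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\II}{II}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Large isoperimetric regions in convex bodies of revolution]
{Large isoperimetric regions in convex bodies of revolution: a direct proof}
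\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ritor\'e and Vernadakis that
isoperimetric regions of large volume in a conically bounded convex body of
revolution are bounded by spherical caps. The caps are compared directly with
all competitors by means of Wulff's inequality and the divergence theorem, so
existence and uniqueness are part of the conclusion. The original proof uses
that the generating function satisfies $xf''(x)\to 0$. We show that this is not
automatic, and that without it the conclusion can fail, although only for a
sparse set of volumes.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $C\subset\rr^{n+1}$, $n\ge 1$, be a closed convex set with interior points.
A set $E\subset C$ of finite volume $|E|$ is an \emph{isoperimetric region} if
no subset of $C$ with the same volume has smaller perimeter in the interior of
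$C$. We are concerned with the \emph{convex bodies of revolution}
\[
C_f=\{(z,t)\in\rr^n\times\rr: t\ge f(|z|)\},
\]
where $f:[0,+\infty)\to\rr$ is a convex function of class $C^2$ with $f'(0)=0$.
Such a body is \emph{conically bounded} when the graph of $f$ has an asymptote
of positive slope.

Ritor\'e and Vernadakis \cite[Thm.~5.5]{rv} showed that, in a smooth conically
bounded body of revolution, every isoperimetric region of large volume is
bounded by a spherical cap orthogonal to $\ptl C_f$. Their argument, the only
one we know of, goes through existence of minimizers, concavity of the
isoperimetric profile, density estimates, Hausdorff convergence of rescalings,
boundary regularity for varifolds, a Neumann eigenvalue estimate and the
Implicit Function Theorem. The proof given here uses none of these, and no
result from \cite{rv}. Besides standard calculus for sets of finite perimeter,
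it needs only Wulff's inequality.

The statement requires one correction. The proof in \cite{rv} relies on
\begin{equation}
\label{eq:decay}
\lim_{x\to\infty}xf''(x)=0,
\end{equation}
which is derived at the beginning of \cite[\S~5]{rv} from l'H\^opital's rule.
That derivation is valid only if the limit is known to exist. In fact
\eqref{eq:decay} does not follow from conical boundedness, and if it is dropped
the theorem is false for every $n\ge 2$. We shall prove the theorem under a
hypothesis weaker than \eqref{eq:decay}, and with no hypothesis on $f''$ for all
volumes outside a sparse set.

Balls centered at the vertex of a convex cone are isoperimetric by the work of
Lions and Pacella \cite{lp}; see also Ritor\'e and Rosales \cite{rr}. We borrow
from Figalli and Indrei \cite{fi} and Cabr\'e, Ros-Oton and Serra \cite{crs} the
observation that this is a case of Wulff's inequality. The oscillation of the
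normal, which is our measure of the distance to a ball, and its expression
through the divergence theorem are due to Fusco and Julin \cite{fj}. Hensel and
Laux \cite{hl} have used a weighted version of it to avoid regularity theory in
$\rr^{n+1}$. Carazzato, Pascale and Pozzetta \cite{cpp} proved, by a selection
principle, that the isoperimetric deficit controls this oscillation in
piecewise $C^2$ convex cones. Transferring an isoperimetric inequality by a
measure preserving contraction is a classical device, see Ros \cite{ros}; for
contractions of a hemisphere see \cite{ffgz} and \cite{ahz}. Other perturbations
of cones have been treated, by different methods, by Baer and Figalli \cite{bf}
and by Chodosh, Eichmair and Volkmann \cite{cev}.

The paper has four more sections. Section~\ref{sec:prelim} describes the caps
and recalls the facts on finite perimeter sets that are needed.

In Section~\ref{sec:cones} we prove in Proposition~\ref{prp:strong} the
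inequality of \cite{cpp} for circular cones, with an explicit constant. It is
the average of two inequalities: Wulff's inequality in the cone, and the
isoperimetric inequality of a half-space carried to the cone by a contraction.

In Section~\ref{sec:deform} we deform the cone by translating vertically each
sphere centered at the vertex. Proposition~\ref{prp:deform} shows that, for a
small deformation fixing the unit sphere to first order, the gain in
Proposition~\ref{prp:strong} absorbs all the errors.

In Section~\ref{sec:revolution} we observe that $C_f$ is such a deformation of
the cone tangent to it along a distant parallel. This gives the main result,
Theorem~\ref{thm:main}. The counterexample to the uncorrected statement is
Example~\ref{ex:counter}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Convex bodies of revolution}
We write $e=(0,\ldots,0,1)$, and $B(q,s)$ for the open Euclidean ball of center
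$q$ and radius $s$. We always assume that
\[
a=\lim_{x\to\infty}f'(x)\in(0,+\infty).
\]
The body $C_f$ is conically bounded when, in addition, $f(x)-ax$ has a finite
limit. In that case
\begin{equation}
\label{eq:L1}
\int_0^\infty sf''(s)\,ds<\infty,
\end{equation}
since $\int_0^xsf''(s)\,ds=xf'(x)-f(x)+f(0)\le ax-f(x)+f(0)$.

When $f'(x)>0$, define $\theta=\theta(x)\in(0,\pi/2)$, $c(x)$ and $R(x)$ by
\[
\cot\theta=f'(x),\qquad c(x)=f(x)-xf'(x),\qquad R(x)=x/\sin\theta.
\]
The circular cone with vertex $c(x)\,e$ and half-angle $\theta$ contains $C_f$,
and is tangent to $\ptl C_f$ along the parallel $|z|=x$. Let
\[
E_x=C_f\cap B(c(x)\,e,R(x)),\qquad V(x)=|E_x|.
\]
The points of the sphere $\ptl B(c(x)\,e,R(x))$ lying in that cone satisfy
$|z|\le x$ and $t\ge f(x)$, and hence belong to $C_f$. So the relative boundary
of $E_x$ is a spherical cap $\Sg_x$, which meets $\ptl C_f$ orthogonally along
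the parallel. The function $V$ is continuous. As
$E_x\supset C_f\cap\{t<f(x)\}$, it is bounded below by a positive multiple of
$x^{n+1}$ for large $x$.

\subsection{Finite perimeter sets and Wulff's inequality}
We refer to Maggi \cite{maggi} for background. All the sets considered have
finite volume and finite relative perimeter, and are identified when they
differ by a null set. For $F\subset C$, we denote by $\ptl^*F$ the part of the
reduced boundary \emph{lying in the interior of $C$}, by $\nu$ its outer unit
normal, and by $P_C(F)=\hh^n(\ptl^*F)$ the relative perimeter. Integrals over
$\ptl^*F$ are taken with respect to $\hh^n$. If $\Phi:\Om\to\Om'$ is a
bilipschitz $C^1$ diffeomorphism of open sets and $F\subset\Om$, then
\cite[\S~17.1]{maggi}
\begin{equation}
\label{eq:change}
P_{\Om'}(\Phi(F))=\int_{\ptl^*F}|\det D\Phi|\,\big|(D\Phi^{-1})^{\top}\nu\big|.
\end{equation}

Let $W$ be a compact convex set with interior points, and
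$s_W(\nu)=\max_{w\in W}\scp{w,\nu}$ its support function. \emph{Wulff's
inequality} \cite[Thm.~20.8]{maggi} states that every $F\subset\rr^{n+1}$
satisfies
\begin{equation}
\label{eq:wulff}
\int_{\ptl^*F}s_W(\nu)\ge (n+1)\,|W|^{1/(n+1)}\,|F|^{n/(n+1)}.
\end{equation}
As in \cite{fi} and \cite{crs}, it has the following relative version.

\begin{lemma}
\label{lem:wulff}
Let $C$ be a convex set, and assume $0\in W$ and $C+W\subset C$. Then
\eqref{eq:wulff} holds for $F\subset C$, with $\ptl^*F$ the relative reduced
boundary.
\end{lemma}

\begin{proof}
Unless $C=\rr^{n+1}$, it is the epigraph of a Lipschitz function in the
direction of an interior point of $W$. By the trace theorem, $F$ has finite
perimeter in $\rr^{n+1}$. At almost every point of its reduced boundary lying in
$\ptl C$, the normal is an outer normal to $C$, and there $s_W(\nu)=0$.
\end{proof}

\begin{remark}
The lemma also gives the results of \cite[Thm.~3.4]{rv} on the isoperimetric
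profile $I_C$, which we shall not use. Let $C$ be closed and convex with
$0\in C$, assume that $C_\infty=\bigcap_{\la>0}\la C$ has interior points, and
take $W=C_\infty\cap\overline{B(0,1)}$. Since $s_W\le 1$, we get
\[
I_C(v)\ge (n+1)\,|W|^{1/(n+1)}v^{n/(n+1)}=I_{C_\infty}(v).
\]
On the other hand $P_C(C\cap B(0,s))\le(n+1)\,|C\cap B(0,s)|/s$ by the
divergence theorem, and $s^{-n-1}|C\cap B(0,s)|\to|W|$. Hence
$I_C(v)/I_{C_\infty}(v)\to 1$ as $v\to\infty$.
\end{remark}

\section{Circular cones}
\label{sec:cones}

The aim of this section is an isoperimetric inequality with a remainder term in
the open cone
\[
K=\{p\in\rr^{n+1}:\scp{p,e}>|p|\cos\theta\},\qquad 0<\theta<\pi/2.
\]
We put $r=|p|$, $X=p/r$, $\nu_r=\scp{\nu,X}$, $B_s=K\cap B(0,s)$, $B=B_1$ and
$P=P_K$. Note that $P(B)=(n+1)\,|B|$. The deviation of a set $F\subset K$ from
$B$ will be measured by the finite quantities
\[
\beta(F)=\int_{\ptl^*F}(1-\nu_r),\qquad
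\gamma(F)=\int_{F\triangle B}\Big|1-\frac1r\Big|.
\]
They are related by the divergence theorem, as in \cite{fj} and \cite{hl}.

\begin{lemma}
\label{lem:div}
Let $\omega=(r-1)/(r+1)$. For every $F\subset K$ we have
\begin{align}
\label{eq:div1}
\beta(F)&=P(F)-P(B)+n\,\gamma(F)-n\,(|F|-|B|),
\\
\label{eq:div2}
\int_{\ptl^*F}\omega^2&\le\beta(F)+(n+1)\,\gamma(F).
\end{align}
\end{lemma}

\begin{proof}
Let $\psi(r)$ be $1$ or $\omega^2$. The field $\psi X$ is bounded and tangent to
$\ptl K$, and its divergence $\psi'+n\psi/r$ is integrable on sets of finite
volume. The divergence theorem, applied after cutting off at $0$ and at
infinity, gives
\[
\int_{\ptl^*F}\psi\,\nu_r-\psi(1)\,P(B)
=\int_K(\chi_F-\chi_B)\Big(\psi'+\frac{n\psi}{r}\Big).
\]
For $\psi=1$ this is \eqref{eq:div1}, because
$\int_K(\chi_F-\chi_B)(1-1/r)=\gamma(F)$. For $\psi=\omega^2$ we have
\[
\Big|\psi'+\frac{n\psi}{r}\Big|
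=\Big|1-\frac1r\Big|\,\Big|\frac{4r}{(r+1)^3}+\frac{n\omega}{r+1}\Big|
\le(n+1)\Big|1-\frac1r\Big|,
\]
and \eqref{eq:div2} follows from $\omega^2\le\omega^2\nu_r+(1-\nu_r)$.
\end{proof}

\begin{lemma}
\label{lem:contraction}
There is a diffeomorphism from the open upper unit hemisphere onto
$K\cap\esf^n$ with constant Jacobian $J>0$, and whose singular values lie in
$[J,\sin\theta]$.
\end{lemma}

\begin{proof}
Write the points of the hemisphere as $(u\xi,\sqrt{1-u^2})$, with
$\xi\in\esf^{n-1}$ and $0\le u<1$. The area of the polar cap bounded by the
parallel of radius $u$ is a constant multiple of
\[
\sigma(u)=\int_0^u\frac{s^{n-1}}{\sqrt{1-s^2}}\,ds.
\]
Let $\la=\sin\theta$ and $J=\sigma(\la)/\sigma(1)$. Our map keeps $\xi$ and
replaces $u$ by $ku$, where $k=k(u)$ is defined by $\sigma(ku)=J\sigma(u)$. It
is smooth at the pole, since $\sigma^{1/n}$ extends to an odd analytic function
with positive derivative at $0$. Its Jacobian is $J$, and it multiplies lengths
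by $k$ along parallels, hence by $Jk^{1-n}$ along meridians.

The quotient
$\la\sigma'(\la u)/\sigma'(u)=\la^n(1-u^2)^{1/2}(1-\la^2u^2)^{-1/2}$ is
decreasing in $u$, and therefore so is $\sigma(\la u)/\sigma(u)$. Thus
$\sigma(\la u)\ge J\sigma(u)$, that is, $k\le\la$. Moreover
$J\sigma(u)=\sigma(ku)\le k^n\sigma(u)$, so that $J\le k^n$. We conclude
$J\le Jk^{1-n}\le k\le\la$.
\end{proof}

\begin{proposition}
\label{prp:strong}
Every $F\subset K$ satisfies
\[
P(F)\ge(n+1)\,|B|^{1/(n+1)}\,|F|^{n/(n+1)}+\tfrac18\cos^4\theta\;\beta(F).
\]
\end{proposition}

\begin{proof}
Call $I=(n+1)\,|B|^{1/(n+1)}|F|^{n/(n+1)}$. Lemma~\ref{lem:wulff} with
$W=\overline B$ gives
\[
\int_{\ptl^*F}A_1\ge I,\qquad\text{where } A_1=s_{\overline B}(\nu)\le 1.
\]

Extend the map of Lemma~\ref{lem:contraction}, by homogeneity of degree one, to
a bilipschitz diffeomorphism $T$ from the half-space $H=\{t>0\}$ onto $K$. Its
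Jacobian is $J$, so the unit half-ball has volume $|B|/J$ and
$|T^{-1}(F)|=|F|/J$. Lemma~\ref{lem:wulff} in $H$, with $W$ the closed unit
half-ball, yields $P_H(T^{-1}(F))\ge I/J$. The differential $DT$ preserves the
splitting into radial and spherical directions. It is an isometry on the first,
and has norm at most $\sin\theta$ on the second. So \eqref{eq:change} gives
$J\,P_H(T^{-1}(F))=\int_{\ptl^*F}|DT^\top\nu|$, and
\[
\int_{\ptl^*F}A_2\ge I,\qquad\text{where }
A_2=\big(1-\cos^2\theta\,(1-\nu_r^2)\big)^{1/2}\le 1.
\]

It is enough to check that, at every point, one of $A_1$, $A_2$ is at most
$1-\frac14\cos^4\theta\,(1-\nu_r)$, and then to average the two inequalities. We
use that $1-\sin\theta\ge\frac12\cos^2\theta$. If $\nu_r\ge-\sin\theta$, then
\[
1-A_2\ge\tfrac12\cos^2\theta\,(1+\nu_r)(1-\nu_r)
\ge\tfrac14\cos^4\theta\,(1-\nu_r).
\]
If $\nu_r<-\sin\theta$, the angle between $\nu$ and $X$ exceeds $\pi/2+\theta$,
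and so $\scp{\nu,e}<0$. The points $(z,t)$ of $\overline B$ have
$|z|\le\sin\theta$ and $t\ge0$, whence $A_1\le\sin\theta$ and
\[
1-A_1\ge\tfrac12\cos^2\theta\ge\tfrac14\cos^4\theta\,(1-\nu_r).\qedhere
\]
\end{proof}

\section{Vertical deformations of circular cones}
\label{sec:deform}

We keep the notation of Section~\ref{sec:cones}. Given $h\in C^1([0,+\infty))$
with $h(1)=0$ and $\sup|h'|<1$, we consider
\[
\Psi(p)=p+h(|p|)\,e,\qquad\Om=\Psi(K).
\]
Being the identity plus a contraction, $\Psi$ is a bilipschitz homeomorphism of
$\rr^{n+1}$. It fixes the unit sphere pointwise, so that
$\Psi(B)=\Om\cap B(0,1)$ and $P_\Om(\Psi(B))=P(B)$.

In the next result $h'$ need not be small near $r=0$. This will allow the tip of
$\Om$ to be rounded.

\begin{proposition}
\label{prp:deform}
Given $0<\alpha<1$, there exists $\eps=\eps(n,\alpha)>0$ with the following
property. If $\cos\theta\ge\alpha$ and
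\begin{equation}
\label{eq:h}
|h'(r)|\le\min\Big\{1-\alpha,\ \eps\,\Big|1-\frac1r\Big|\Big\}
\qquad\text{for all } r>0,
\end{equation}
then $\Om\cap B(0,1)$ is the unique minimizer of $P_\Om$ among the subsets of
$\Om$ of its volume.
\end{proposition}

\begin{proof}
Assume $\eps\le 1/6$ and put $\delta=\alpha^4/8$. Write a competitor as
$\Psi(F)$, with $F\subset K$ and $|\Psi(F)|=|\Psi(B)|$, and let
$\beta=\beta(F)$, $\gamma=\gamma(F)$.

\emph{Step 1: the volume.} Since $\det D\Psi=1+h'\scp{e,X}$, the volume
constraint and \eqref{eq:h} imply
\[
\big||F|-|B|\big|\le\int_{F\triangle B}|h'|\le\eps\gamma.
\]
As $|B|^{1/(n+1)}|G|^{n/(n+1)}\ge\min\{|B|,|G|\}$,
Proposition~\ref{prp:strong} gives
\begin{equation}
\label{eq:G}
P(G)\ge P(B)-(n+1)\,\eps\gamma+\delta\,\beta(G)
\qquad\text{whenever } F\subset G\subset K.
\end{equation}
Taking $G=F$ and using \eqref{eq:div1} we obtain
$\beta\ge(n-(2n+1)\,\eps)\,\gamma$. Hence
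\begin{equation}
\label{eq:gamma}
\gamma\le2\beta.
\end{equation}

\emph{Step 2: the perimeter.} For $\Phi=\Psi$, the integrand in
\eqref{eq:change} is the length of the vector
$(1+h'\scp{e,X})\,\nu-h'\scp{e,\nu}\,X$. The scalar product of this vector with
$\nu$ is $1+h'\scp{e,X-\nu_r\nu}$. Therefore
\[
P_\Om(\Psi(F))\ge P(F)-\int_{\ptl^*F}|h'|\sqrt{1-\nu_r^2}.
\]
Where $r\ge\sqrt\eps$ we have
$|h'|\le\eps\,(1+1/r)\,|\omega|\le2\sqrt\eps\,|\omega|$, and so
\[
|h'|\sqrt{1-\nu_r^2}\le\sqrt\eps\,\big(\omega^2+2(1-\nu_r)\big).
\]
Let $\rho\ge\sqrt\eps$ and $A=\hh^n(\ptl^*F\cap B_\rho)$. Inside $B_\rho$ we use
$|h'|\le1-\alpha$. Outside we use the last estimate, together with
\eqref{eq:div2} and \eqref{eq:gamma}. This gives
\begin{equation}
\label{eq:per}
P_\Om(\Psi(F))\ge P(F)-(1-\alpha)\,A-(2n+5)\sqrt\eps\,\beta.
\end{equation}

\emph{Step 3: filling the tip.} Let
$m(s)=\hh^n\big((K\cap\ptl B(0,s))\setminus F\big)$. Since $1/r\le2\,|1-1/r|$
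for $r\le1/2$, integration in polar coordinates yields
\[
\int_{\sqrt\eps}^{1/2}m(s)\,\frac{ds}{s}\le2\gamma\le4\beta.
\]
So $m(\rho)\le4\beta/L$, with $L=\log(1/(2\sqrt\eps))$, for a set of radii
$\rho\in(\sqrt\eps,1/2)$ of positive measure. For almost every $\rho$, the
reduced boundary of $G=F\cup B_\rho$ consists of $\ptl^*F\setminus B_\rho$ and of
a piece of sphere of area $m(\rho)$, on which $\nu_r=1$
\cite[Thm.~16.3]{maggi}. We fix a radius with both properties. Then
\[
P(F)=P(G)+A-m(\rho),\qquad\beta(G)\ge\beta-2A.
\]
Inserting these relations, \eqref{eq:G} and \eqref{eq:gamma} in \eqref{eq:per},
we arrive at
\[
P_\Om(\Psi(F))-P(B)\ge(\alpha-2\delta)\,A
+\Big(\delta-2(n+1)\,\eps-(2n+5)\sqrt\eps-\frac4L\Big)\beta.
\]
We have $\alpha>2\delta$, and we choose $\eps$ so small that the coefficient of
$\beta$ is positive. Then $P_\Om(\Psi(F))\ge P(B)=P_\Om(\Psi(B))$. If equality
holds then $\beta=0$, so that $\gamma=0$ by \eqref{eq:gamma}, and $F=B$.
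\end{proof}

\section{Isoperimetric regions of large volume in convex bodies of revolution}
\label{sec:revolution}

We now return to the body $C_f$ and the regions $E_x$ of
Section~\ref{sec:prelim}. We first give a condition on $f$ near $x$ which makes
$E_x$ isoperimetric.

\begin{lemma}
\label{lem:criterion}
There exist $\eta=\eta(n,a)>0$ and $x_0=x_0(n,f)>0$ such that, if $x\ge x_0$ and
\begin{equation}
\label{eq:good}
\Big|\int_x^ysf''(s)\,ds\Big|\le\eta\,|y-x|\qquad\text{for all } y\in[x/2,2x],
\end{equation}
then $E_x$ is an isoperimetric region in $C_f$, and the only one of its volume.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ with $\alpha<a/\sqrt{1+a^2}<1-\alpha$. Let $\eps$ be given by
Proposition~\ref{prp:deform}, and let $\eta=\eps/2$. Since $f'\to a$, we can take
$x_0$ so that every $x\ge x_0$ satisfies
\[
\alpha\le\cos\theta(x)\le1-\alpha,\qquad
a-f'(x)\le\tfrac12\min\{a,\eps\},\qquad
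\sup_{0\le y\le x}y\,(a-f'(y))\le\tfrac12\eps x.
\]
We claim that
\begin{equation}
\label{eq:slope}
y\,|f'(y)-f'(x)|\le\eps\,|y-x|\qquad\text{for all } y>0.
\end{equation}
For $y\ge2x$ and for $y\le x/2$ this follows from the second and the third
condition, respectively. For $y\in[x/2,2x]$ it follows from \eqref{eq:good},
since $y\le2s$ for all $s$ between $x$ and $y$.

Write $\theta$, $c$, $R$ for the values of these functions at $x$, and define
\[
h(r)=\frac{f(rx)-c}{R}-r\cos\theta.
\]
Then $h(1)=0$ and $h'(r)=\sin\theta\,(f'(rx)-f'(x))$. As $0\le f'\le a\le2f'(x)$,
we get $|h'|\le f'(x)\sin\theta=\cos\theta\le1-\alpha$. Together with
\eqref{eq:slope}, this proves \eqref{eq:h}.

The map $\Psi$ is an increasing bijection of each vertical line. For
$\xi\in\esf^{n-1}$, it sends the point $(r\sin\theta\,\xi,r\cos\theta)$ of
$\ptl K$ to $R^{-1}(rx\,\xi,f(rx)-c)$. Hence $\Om=\Psi(K)$ is the interior of
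$R^{-1}(C_f-ce)$, and $\Om\cap B(0,1)$ corresponds to $E_x$ under this
similarity. The lemma follows from Proposition~\ref{prp:deform}.
\end{proof}

We can now prove the main result. Its first part contains the theorem of
Ritor\'e and Vernadakis under \eqref{eq:decay}, and does not even require $C_f$
to be conically bounded.

\begin{theorem}
\label{thm:main}
Let $f$ be a convex function of class $C^2$ on $[0,+\infty)$ with $f'(0)=0$ and
$\lim_{x\to\infty}f'(x)=a\in(0,+\infty)$. Let $\eta=\eta(n,a)$ be as in
Lemma~\ref{lem:criterion}.
\begin{enumerate}
\item[(i)] If $\limsup_{x\to\infty}xf''(x)<\eta$, then there exists $v_0>0$ such
that, for every $v\ge v_0$, there is exactly one isoperimetric region of volume
$v$ in $C_f$. It is bounded by a spherical cap centered on the axis and
orthogonal to $\ptl C_f$.
\item[(ii)] If $C_f$ is conically bounded then, with no assumption on $f''$, the
same conclusion holds for every $v>0$ such that $v^{1/(n+1)}$ lies outside a set
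of finite Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), condition \eqref{eq:good} holds for all large $x$. Since $V$ is
continuous and tends to infinity, every large $v$ equals $V(x)$ for one such $x$,
and Lemma~\ref{lem:criterion} applies.

In case (ii), the function $g(s)=sf''(s)$ is integrable by \eqref{eq:L1}. By the
Hardy--Littlewood maximal inequality, the set $Z$ of points $x\ge x_0$ where
\eqref{eq:good} fails has finite measure. We have $c'=-g$ and
$R'=1/\sin\theta+g\cos\theta$. The function $V$ is locally Lipschitz, with
$|V'|\le\hh^n(\esf^n)\,R^n\,(|c'|+|R'|)$, and $V$ is comparable to $R^{n+1}$ on
$[x_0,+\infty)$. So $w=V^{1/(n+1)}$ satisfies $|w'|\le M\,(1+g)$ there, for some
constant $M$, and the measure of $w(Z)$ is at most $M\int_Z(1+g)<\infty$. If
$v^{1/(n+1)}\notin[0,w(x_0)]\cup w(Z)$, then $v=V(x)$ for some $x\ge x_0$
satisfying \eqref{eq:good}, and Lemma~\ref{lem:criterion} applies again.
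\end{proof}

We finish by showing that the exceptional set in (ii) can be unbounded.

\begin{example}
\label{ex:counter}
Let $n\ge2$. For $\mu>0$, define an even analytic function $f$ by
$f(0)=f'(0)=0$ and
\[
f''(x)=(1+x^2)^{-1/2}\exp\big(-\mu\,(1+x^4)\sin^2x\big).
\]
The integral of $xf''(x)$ over $|x-k\pi|\le\pi/2$ is $O(k^{-2})$, so
\eqref{eq:L1} holds. Hence $a<\infty$, and $f(x)-ax\to-\int_0^\infty sf''(s)\,ds$.
Thus $C_f$ is conically bounded and has analytic boundary. By dominated
convergence we can fix $\mu$ so that $a\le1/2$. Isoperimetric regions exist in
$C_f$ for all large volumes, as they do in every convex body whose asymptotic
cone has interior points \cite[Ch.~6]{lrv}. We claim that, for $k\ge1$, no
isoperimetric region of volume $V(k\pi)$ is bounded by a spherical cap
orthogonal to $\ptl C_f$.

Let us first check that every such cap is one of the $\Sg_x$. Let $(z_0,t_0)$ and
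$\rho$ be its center and radius, and $\Gamma$ a component of its boundary. At a
point $(z,f(x))\in\Gamma$ with $x=|z|>0$ we have
\[
|z-z_0|^2+(f(x)-t_0)^2=\rho^2,\qquad
f'(x)\,\big(x^2-\scp{z,z_0}\big)=x\,(f(x)-t_0),
\]
the second equation being the orthogonality condition. Eliminating
$\scp{z,z_0}$ we get
\[
(f(x)-t_0)^2+\frac{2x\,(f(x)-t_0)}{f'(x)}-x^2=\rho^2-|z_0|^2.
\]
The left side is analytic on $(0,+\infty)$ and asymptotic to $(1+a^2)\,x^2$, so
this equation has at most countably many solutions. Hence $x$ is constant on the
closed connected $(n-1)$-manifold $\Gamma$, which must be a whole parallel. Then
$\scp{z,z_0}$ is constant on this parallel, so $z_0=0$, $t_0=c(x)$ and
$\rho=R(x)$.

Next, $xf''(x)<1$ implies $R'>|c'|$. So the balls $B(c(x)\,e,R(x))$ are strictly
nested and $V$ is strictly increasing. It only remains to show that $E_x$ is not
isoperimetric for $x=k\pi$. If it were, the second variation formula
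\cite{rosv} would give
\[
Q(u)=\int_{\Sg_x}\big(|\nabla u|^2-nR^{-2}u^2\big)
-\int_{\ptl\Sg_x}\II(\nu,\nu)\,u^2\ge0
\]
for every smooth $u$ with mean zero, where $\II(\nu,\nu)=f''(x)\sin^3\theta$ is
the curvature of the meridian of $\ptl C_f$. Take $u=z_1$, the first coordinate.
Then $\Delta u=-nR^{-2}u$, and the conormal derivative of $u$ on $\ptl\Sg_x$ is
$R^{-1}\cot\theta\;u$. Integrating by parts,
\[
Q(u)=\frac{\sin^3\theta}{x}\,\big(f'(x)\,(1+f'(x)^2)-xf''(x)\big)
\int_{\ptl\Sg_x}u^2.
\]
For $x=k\pi$ this is negative, because $f'(1+f'^2)\le5/8$ while
$xf''(x)=x/\sqrt{1+x^2}>9/10$. The claim follows.
\end{example}

\begin{thebibliography}{99}

\bibitem{ahz}
S.~Aryan, B.-X. Han and Z.-N. Zhu,
\emph{Contracting transport maps on Riemannian manifolds},
arXiv:2607.27711.

\bibitem{bf}
E.~Baer and A.~Figalli,
\emph{Characterization of isoperimetric sets inside almost-convex cones},
Discrete Contin. Dyn. Syst. \textbf{37} (2017), 1--14.

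\bibitem{crs}
X.~Cabr\'e, X.~Ros-Oton and J.~Serra,
\emph{Sharp isoperimetric inequalities via the ABP method},
J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

\bibitem{cpp}
D.~Carazzato, G.~Pascale and M.~Pozzetta,
\emph{Quantitative isoperimetric inequalities in capillarity problems and cones
in strong and barycentric forms},
arXiv:2507.07686.

\bibitem{cev}
O.~Chodosh, M.~Eichmair and A.~Volkmann,
\emph{Isoperimetric structure of asymptotically conical manifolds},
J. Differential Geom. \textbf{105} (2017), 1--19.

\bibitem{ffgz}
M.~Fathi, M.~Fradelizi, N.~Gozlan and S.~Zugmeyer,
\emph{Some obstructions to contraction theorems on the half-sphere},
arXiv:2402.04649.

\bibitem{fi}
A.~Figalli and E.~Indrei,
\emph{A sharp stability result for the relative isoperimetric inequality inside
convex cones},
J. Geom. Anal. \textbf{23} (2013), 938--969.

\bibitem{fj}
N.~Fusco and V.~Julin,
\emph{A strong form of the quantitative isoperimetric inequality},
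Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{hl}
S.~Hensel and T.~Laux,
\emph{The quantitative isoperimetric inequality: a calibration argument},
arXiv:2606.17172.

\bibitem{lrv}
G.~P. Leonardi, M.~Ritor\'e and E.~Vernadakis,
\emph{Isoperimetric inequalities in unbounded convex bodies},
Mem. Amer. Math. Soc. \textbf{276} (2022), no.~1354; arXiv:1606.03906.

\bibitem{lp}
P.-L. Lions and F.~Pacella,
\emph{Isoperimetric inequalities for convex cones},
Proc. Amer. Math. Soc. \textbf{109} (1990), 477--485.

\bibitem{maggi}
F.~Maggi,
\emph{Sets of finite perimeter and geometric variational problems},
Cambridge Stud. Adv. Math. 135, Cambridge University Press, 2012.

\bibitem{rr}
M.~Ritor\'e and C.~Rosales,
\emph{Existence and characterization of regions minimizing perimeter under a
volume constraint inside Euclidean cones},
Trans. Amer. Math. Soc. \textbf{356} (2004), 4601--4622.

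\bibitem{rv}
M.~Ritor\'e and E.~Vernadakis,
\emph{Isoperimetric inequalities in conically bounded convex bodies},
J. Geom. Anal. \textbf{26} (2016), 474--498.
Statements and numbering refer to arXiv:1404.0370.

\bibitem{ros}
A.~Ros,
\emph{The isoperimetric problem},
in: Global theory of minimal surfaces, Clay Math. Proc. 2, Amer. Math. Soc.,
2005, 175--209.

\bibitem{rosv}
A.~Ros and E.~Vergasta,
\emph{Stability for hypersurfaces of constant mean curvature with free
boundary},
Geom. Dedicata \textbf{56} (1995), 19--33.

\end{thebibliography}

\end{document}
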